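\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsfonts,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\E}{\mathbf{E}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the threshold limit for characteristic polynomials of non-Hermitian random band matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M.~Shcherbina and T.~Shcherbina \cite{SS26} studied the second correlation function of characteristic polynomials of $N\times N$ Gaussian non-Hermitian band matrices with bandwidth $W$ proportional to $\sqrt N$, and expressed its limit through a differential operator on $[-1,1]$. We give a short self-contained proof of their theorem and correct the coefficients of this operator. An energy inequality and one test function replace the spectral analysis of the transfer operator.
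\end{abstract}

\section{Introduction}\label{s:1}

Let $H_N$ be an $N\times N$ matrix whose entries are independent centered circular complex Gaussian variables with
\begin{equation}\label{ban}
\E\{|H_{jk}|^2\}=J_{jk},\qquad J=(-W^2\Delta+1)^{-1}.
\end{equation}
Here $-\Delta$ is the Neumann Laplacian on $\{1,\dots,N\}$, with quadratic form $\sum_{j<N}|f_j-f_{j+1}|^2$. The variances decay on the scale $|j-k|\sim W$, so $H_N$ is a random band matrix (RBM) of bandwidth $W$.

For Hermitian RBM, Fyodorov and Mirlin \cite{FM} predicted a crossover between Poisson and GUE statistics at $W\sim\sqrt N$. On the level of characteristic polynomials its two sides were established in \cite{TS14,SS17}, and the critical regime in \cite{TS20}. For periodic Gaussian block models, the critical eigenvalue processes were recently obtained by Ghosal and Remy \cite{GR} in the Hermitian case and by Han \cite{Han} in the non-Hermitian case. These two papers concern ensembles different from (\ref{ban}).

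The object of this note is the correlation function
\begin{equation}\label{Theta}
\Theta(z_1,z_2)=\E\big\{|\det(H_N-z_1)|^2\,|\det(H_N-z_2)|^2\big\}
\end{equation}
at the points
\begin{equation}\label{z12}
z_1=z+\zeta/\sqrt N,\qquad z_2=z-\zeta/\sqrt N,\qquad |z|<1 .
\end{equation}
Its behaviour away from the threshold is known. We recall it only for comparison.

\begin{theorem}[\cite{SS25}]\label{t:old}
Fix $\delta>0$. As $N\to\infty$,
\[
\frac{\Theta(z_1,z_2)}{\Theta^{1/2}(z_1,z_1)\Theta^{1/2}(z_2,z_2)}\to
\begin{cases}
(1-e^{-4|\zeta|^2})/(4|\zeta|^2),& \sqrt N\log N\ll W\le N^{1-\delta},\\
e^{-2|\zeta|^2},& N^{\delta}\le W\ll\sqrt{N/\log N}.
\end{cases}
\]
\end{theorem}

We prove the following form of the main result of \cite{SS26}.

\begin{theorem}\label{t:main}
Let $|z|<1$, $u=(1-|z|^2)^{1/2}$, and $W/\sqrt N\to\kappa_*\in(0,\infty)$. Then, uniformly for $\zeta$ in compact subsets of $\mathbb C$,
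\begin{equation}\label{main}
\lim_{N\to\infty}\frac{\Theta(z_1,z_2)}{\Theta^{1/2}(z_1,z_1)\Theta^{1/2}(z_2,z_2)}
=\frac12\int_{-1}^1(e^{\mathbb A_0}\one)(x)\,dx ,
\end{equation}
where
\begin{equation}\label{A0}
\mathbb A_0=\frac{1}{2(\kappa_*u)^2}\,\cL+2|\zeta|^2(x-1),\qquad
\cL=(1-x^2)\frac{d^2}{dx^2}-2x\frac{d}{dx},
\end{equation}
with the condition of boundedness at $x=\pm1$. Thus $\cL$ is the Laplacian of the unit sphere $S^2$ acting on functions of the height $x$.
\end{theorem}

The hypotheses are those of \cite[Theorem 1.2]{SS26}, but the operator printed there is $\frac18(\kappa_*u)^{-2}\cL+2x$, and it needs two corrections. First, it does not contain $\zeta$. At $\zeta=0$ the ratio in (\ref{main}) equals $1$, whereas the printed operator gives a value larger than $1$ by Jensen's inequality. With the potential in (\ref{A0}), the limits $\kappa_*\to\infty$ and $\kappa_*\to0$ return the two values in Theorem \ref{t:old}. Second, the diffusion coefficient contains $1/2$ and not $1/8$; it is computed in (\ref{lap}) below. The formulas of \cite[Section 2.2]{SS26} also lead to $1/2$: to leading order, the angular weight used there gives $\sin^2(\theta/2)$ the mean $1/(2u^2W^2)$, while the Legendre polynomials satisfy $P_\ell(\cos\theta)\approx1-\ell(\ell+1)\sin^2(\theta/2)$.

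The proof in \cite{SS26} builds on the analysis of a transfer operator $T$ in \cite{SS25}. It expands the kernel in Hermite functions and in representations of $SU(2)$, truncates both expansions, and estimates resolvents of the resulting block matrices. We start from the same operator, but never study its spectrum. The inequality $e^{2t}\ge1+2t$ compares $T$ with a Schr\"odinger operator, about which we need to know only that it has a gap in the directions normal to the minima of its potential. The resulting energy inequality controls the powers of $T$. It also shows that an error of order $1/N$ per step does no harm, provided its average in the normal directions vanishes. It is then enough to apply Taylor's formula to one test function.

The integral representation and the polar coordinates come from \cite{SS25}, and our test function is an infinitesimal version of the shifted functions used in \cite{SS25,SS26}. The other tools are classical: comparison of transfer and Schr\"odinger operators \cite{Hel}, the harmonic approximation \cite{Sim}, weighted estimates of eigenfunctions \cite{Ag}, and perturbed test functions \cite{Ku,Ev}. For related limits under strong confinement to a submanifold see \cite{FH,Wi}. Everything we need from these sources is proved below.

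Section \ref{s:2} introduces the transfer operator and the Schr\"odinger operator. Section \ref{s:3} contains the proof of Theorem \ref{t:main}.

Throughout, $N$ is large and $\eps=N^{-1/2}$, so that $\eps\asymp W^{-1}$. Positive constants $c,C$ may change from line to line. They depend only on $z$, $\kappa_*$ and a bound for $|\zeta|$.

\section{Transfer operator and preliminary estimates}\label{s:2}

We identify complex $2\times2$ matrices with $\mathbb R^8$, where $|Q|^2=\Tr QQ^*$. We write $\|\cdot\|$ for the norm of $L_2(\mathbb R^8)$ and $(f,g)=\int fg\,dQ$ for the \emph{bilinear} pairing. Operator inequalities are understood in the sense of quadratic forms. A function is called \emph{invariant} if it is unchanged by $Q\to U_1QU_2$ for all $U_1,U_2\in U(2)$.

To treat the three factors in (\ref{main}) together, let $z_a=z+\eps\zeta_a$ with bounded $\zeta_1,\zeta_2$, and put $\hat\zeta=\mathrm{diag}\{\zeta_1,\zeta_2\}$. For $s\in\mathbb C$ define
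\begin{equation}\label{F}
F_s(Q)=\det\begin{pmatrix}z+s\hat\zeta&iQ\\ iQ^*&\bar z+s\hat\zeta^*\end{pmatrix}
\exp\big\{2-|Q|^2-\Tr(z+s\hat\zeta)(\bar z+s\hat\zeta^*)\big\},
\end{equation}
and set
\[
F=F_\eps,\qquad K=-\frac{1}{4W^2}\Delta_Q,\qquad G=e^{-K},\qquad T=GF .
\]
Functions act as multiplication operators. The operator $G$ is the convolution with $(W^2/\pi)^4e^{-W^2|Q|^2}$. Hence $G\one=\one$, and $G$ is a contraction in every $L_p$.

\begin{proposition}\label{p:repr}
With a constant $C_{N,W}>0$ independent of $z_1,z_2$,
\[
\Theta(z_1,z_2)=C_{N,W}\,e^{N(|z_1|^2+|z_2|^2)}\,\tilde\Theta(\zeta_1,\zeta_2),\qquad
\tilde\Theta(\zeta_1,\zeta_2)=(\one,T^N\one).
\]
\end{proposition}

\begin{proof}
Use the Grassmann formula $\det A=\int\exp\{\sum A_{jk}\bar\xi_j\xi_k\}$, with variables $\xi_{ja}$ for $\det(z_a-H_N)$ and $\eta_{jb}$ for $\det(\bar z_b-H_N^*)$, where $a,b=1,2$. The expectation of the factor containing $H_N$ is
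\[
\exp\Big\{-\sum_{j,k,a,b}J_{jk}(\bar\xi_{ja}\eta_{jb})(\bar\eta_{kb}\xi_{ka})\Big\}
=\E_Q\exp\Big\{i\sum_{j,a,b}\big(Q_{j,ab}\,\bar\xi_{ja}\eta_{jb}+\bar Q_{j,ab}\,\bar\eta_{jb}\xi_{ja}\big)\Big\}.
\]
Here the four vectors $(Q_{j,ab})_{j=1}^N$ are independent circular Gaussian vectors with covariance $J$. Their joint density is proportional to
\[
\exp\Big\{-W^2\sum_{j<N}|Q_j-Q_{j+1}|^2-\sum_j|Q_j|^2\Big\}.
\]
The Grassmann integral now factorizes over $j$. The $j$th factor is the determinant in (\ref{F}) with $s=\eps$ and $Q=Q_j$.
\end{proof}

The exponential factors in Proposition \ref{p:repr} cancel in (\ref{main}), so it suffices to study $\tilde\Theta$.

\subsection{The weight near its maximum}

Write an invertible matrix as $Q=UR$, with $U\in U(2)$ and $R$ in the cone $\mathcal P$ of positive definite matrices. Then $dQ=\rho(R)\,dR\,dU$, where $dU$ is the Haar probability measure and $\rho(R)=\mathrm{const}\cdot(\Tr R)^2\det R$. We call the sets $U\mathcal P$ \emph{fibres}. Put
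\[
M=uU(2),\qquad Y=R-u,\qquad d(Q)=\mathrm{dist}(Q,M)=|Y|,
\]
and introduce the following functions of $U$:
\[
x=|U_{11}|^2-|U_{12}|^2,\qquad S=\bar z\,U^*\hat\zeta U+z\hat\zeta^*,\qquad
\nu=\tfrac12|\zeta_1-\zeta_2|^2(x-1).
\]

\begin{lemma}\label{l:F}
We have $|F|\le1$. The function $F_0$ is invariant and nonnegative, and it equals $1$ exactly on $M$. For small $|Y|$ and small complex $s$,
\begin{equation}\label{logF}
\log F_s=-\tfrac12\Tr(2uY+sS)^2+s^2\nu+O\big((|Y|+|s|)^3\big).
\end{equation}
For all $Q$ and small complex $s$,
\begin{equation}\label{bF}
|F_s(Q)|\le \exp\{C|s|^2-c\,d(Q)^2\}.
\end{equation}
\end{lemma}

\begin{proof}
For real $s$, let $t_1,\dots,t_4$ be the singular values of the matrix in (\ref{F}). Then $|F_s|=\prod_i t_ie^{(1-t_i^2)/2}\le1$. Also $F_0=\prod_a(1+y_a)e^{-y_a}$, where $y_1,y_2\ge-1$ are the eigenvalues of $Q^*Q-u^2$. This gives the assertions about $F_0$.

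Put $A=U^*\hat\zeta U$ and $B=\hat\zeta^*$. Conjugate the matrix in (\ref{F}) by $\mathrm{diag}\{U,1\}$, and multiply it on the left by $\left(\begin{smallmatrix}\bar z&-iu\\-iu&z\end{smallmatrix}\right)$, whose determinant is $1$. The result is $1+\mathcal Y$, where
\[
\mathcal Y=\begin{pmatrix}uY+s\bar zA&i(\bar zY-suB)\\ i(zY-suA)&uY+szB\end{pmatrix}.
\]
Since $u^2+|z|^2=1$,
\[
\Tr\mathcal Y=\Tr(2uY+sS),\qquad
\Tr\mathcal Y^2=\Tr\big((2uY+sS)^2-2Y^2-2s^2AB\big).
\]
The exponent in (\ref{F}) equals $-\Tr(2uY+sS+Y^2+s^2\hat\zeta\hat\zeta^*)$, and
$\Tr(AB-\hat\zeta\hat\zeta^*)=-|\zeta_1-\zeta_2|^2|U_{12}|^2=\nu$. Expanding $\Tr\log(1+\mathcal Y)$ gives (\ref{logF}).

Near $M$, the bound (\ref{bF}) follows from (\ref{logF}). On compact sets disjoint from $M$ it follows from $F_0<1$, and at infinity from the Gaussian factor.
\end{proof}

Define the potential $V$ and the functions $b_1,b_2$ by
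\[
V=\tfrac12(1-F_0^2),\qquad F=F_0+\eps b_1+\eps^2b_2+O(\eps^3),
\]
where the Taylor remainder is uniform in $Q$. By Lemma \ref{l:F}, $V\asymp\min\{d^2,1\}$, and near $M$
\begin{equation}\label{Vb}
\begin{gathered}
V=2u^2|Y|^2+O(|Y|^3),\qquad b_1=-2u\Tr YS+O(|Y|^2),\\
b_2=\nu-\tfrac12\Tr S^2+O(|Y|).
\end{gathered}
\end{equation}

Fix a smooth invariant cutoff $\chi$ which equals $1$ near $M$ and has compact support in the set of invertible matrices. Let $\partial_S$ be the derivative in $R$, at fixed $U$, in the direction $S$. It is extended from Hermitian to arbitrary $S$ by complex linearity. Consider the complex vector field
\[
X=\frac{\chi}{2u}\,\partial_{S}.
\]
By (\ref{Vb}),
\begin{equation}\label{X}
b_1+XV\ \text{ vanishes to second order on }M,\qquad Xb_1=-\Tr S^2\ \text{ on }M.
\end{equation}

\subsection{Analysis of the operator $\cH=K+V$}

The operator $\cH=K+V$ does not depend on $\zeta_1,\zeta_2$. We shall use one geometric fact:
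\begin{equation}\label{geo}
\text{the gradient of an invariant function is tangent to the fibres.}
\end{equation}
Indeed, differentiating along $Ue^{itB}Re^{itB}$ with Hermitian $B$ shows that the gradient at $UR$ is orthogonal to $iU(BR+RB)$. Since $R>0$, the matrix $BR+RB$ runs over all Hermitian matrices. So these vectors fill the orthogonal complement of the fibre.

\begin{lemma}\label{l:gap}
There are $\mu\asymp W^{-1}$ and an invariant function $\psi\ge0$ with $\|\psi\|=1$ and $\cH\psi=\mu\psi$ such that
\begin{equation}\label{gap}
\cH\ge\mu+cW^{-1}\Pi^\perp .
\end{equation}
Here $\Pi$ is the orthogonal projection onto $\{h(U)\psi:h\in L_2(dU)\}$, and $\Pi^\perp=1-\Pi$. Moreover, for $\Omega=\{d\le W^{-1/2}\}$,
\begin{equation}\label{Omega}
\|\one_\Omega\|\le C/W,\qquad (\one_\Omega,\psi)\ge c/W .
\end{equation}
\end{lemma}

\begin{proof}
In $L_2(\mathcal P,\rho\,dR)$ consider the closure of the form
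\[
q(\phi)=\int_{\mathcal P}\Big(\frac{|\nabla_R\phi|^2}{4W^2}+V|\phi|^2\Big)\rho\,dR,\qquad \phi\in C_c^\infty(\mathcal P),
\]
and let $\mu_1\le\mu_2$ be its first two min-max values. In the variable $y=\sqrt W(R-u)\in\mathbb R^4$, the form $Wq$ has kinetic term $|\nabla_y\phi|^2/4$ and potential $WV\ge c\min\{|y|^2,W\}$. Locally uniformly, $WV\to2u^2|y|^2$ and $\rho\to\rho(u)>0$.

Let $0<e_1<e_2$ be the two lowest eigenvalues of the oscillator $-\frac14\Delta_y+2u^2|y|^2$. Compactly supported trial functions give $\limsup W\mu_j\le e_j$. Since $V\ge c$ outside a small ball around $R=u$, the essential spectrum of $q$ stays away from $0$. Thus $\mu_1,\mu_2$ are eigenvalues. Their rescaled orthonormal eigenfunctions are bounded in $H^1_{loc}$, and have mass at most $C/\min\{r^2,W\}$ in $\{|y|>r\}$. By Rellich's theorem they converge in $L_{2,loc}$, along subsequences, to an orthonormal pair. Lower semicontinuity gives $\liminf W\mu_j\ge e_j$. Therefore $W\mu_j\to e_j$, and the first eigenfunction $\phi_1\ge0$ converges after rescaling to the Gaussian ground state of the oscillator.

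Being unique, $\phi_1$ is unchanged by unitary conjugations. So $\psi(UR)=\phi_1(R)$ is invariant; we put $\mu=\mu_1$. The convergence of $\phi_1$ gives (\ref{Omega}), because $\Omega$ has volume of order $W^{-2}$.

The singular matrices form a finite union of submanifolds of real codimension at least $2$. Hence smooth functions with compact support in the invertible matrices are dense in $H^1(\mathbb R^8)$. The maps $R\mapsto UR$ are isometric, so for such functions
\[
(\bar f,\cH f)\ge\int q\big(f(U\,\cdot)\big)\,dU\ge\mu\|f\|^2+(\mu_2-\mu_1)\|\Pi^\perp f\|^2 .
\]
This proves (\ref{gap}). By (\ref{geo}), the first inequality is an equality for invariant $f$. Approximating $\phi_1$ by conjugation invariant functions from $C_c^\infty(\mathcal P)$, we see that $\psi\in H^1(\mathbb R^8)$ and $(\psi,\cH\psi)=\mu$. Thus $\psi$ minimizes the form of $\cH$, and $\cH\psi=\mu\psi$.
\end{proof}

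The next lemma says that $\psi$ lives at the scale $W^{-1/2}$. Put $w=(1+WV)^{1/2}$, and write $f=\cO(r)$ if
\[
\|w^m\partial^\beta f\|\le C_{m,\beta}\,r\,W^{|\beta|/2}\qquad\text{for all $m\ge0$ and all multi-indices }\beta .
\]

\begin{lemma}\label{l:reg}
$\psi=\cO(1)$.
\end{lemma}

\begin{proof}
Since $|\nabla V|^2\le CV$, we have $|\nabla w|\le C\sqrt W$. Pairing $(\cH-\mu)\psi=0$ with $w^{2m}\psi$ gives
\[
(w^m\psi,(\cH-\mu)w^m\psi)=\frac1{4W^2}\int|\nabla w^m|^2\psi^2\,dQ\le\frac{C_m}{W}\|w^m\psi\|^2 .
\]
As $\cH\ge V$ and $\mu\le C/W$, this implies $\|w^{m+1}\psi\|\le C_m\|w^m\psi\|$. Hence all these norms are bounded.

In the variable $y=\sqrt WQ$ the equation reads $\Delta_y\psi=4W(V-\mu)\psi$. Each $y$-derivative of the coefficient is $O(w^2)$, and $w\ge1$ is uniformly Lipschitz in $y$. Interior elliptic estimates on the balls $B_1(y)\subset B_2(y)$ therefore give
\[
\|\psi\|_{H^{2j}(B_1(y))}\le C_j\,w(y)^{2j}\|\psi\|_{L_2(B_2(y))}.
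\]
Multiply by $w(y)^m$, square, and integrate over $y$.
\end{proof}

The Leibniz rule now gives two counting rules. They apply to smooth coefficients whose derivatives of every order are bounded uniformly in $W$.
\begin{enumerate}
\item[(a)] A differential operator of order $j$ maps $\cO(r)$ to $\cO(rW^{j/2})$. In particular, $K$ maps $\cO(r)$ to $\cO(r/W)$.
\item[(b)] Multiplication by a function vanishing to order $j$ on $M$ maps $\cO(r)$ to $\cO(rW^{-j/2})$.
\end{enumerate}
A term whose coefficient vanishes near $M$ is thus smaller than any power of $W^{-1}$, and we omit such terms. In particular, we may identify a smooth function $h(U)$ with $\chi h(U)$ when it multiplies $\psi$ or its derivatives.

Finally, $\Pi f=\langle f\rangle\psi$, where
\[
\langle f\rangle(U)=\int_{\mathcal P}f(UR)\psi(R)\rho(R)\,dR
\]
is the average along the fibre. By (b), for any coefficient $p$ as above,
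\begin{equation}\label{av}
\langle p\psi\rangle(U)=p(uU)+O(W^{-1/2})\quad\text{in }L_2(dU).
\end{equation}

\section{Proof of Theorem \ref{t:main}}\label{s:3}

We begin with the energy inequality.

\begin{lemma}\label{l:energy}
For all $f\in L_2$ and $0\le n\le N$,
\begin{equation}\label{energy}
e^{2\mu n}\|T^nf\|^2+\frac1W\sum_{j=0}^Ne^{2\mu j}\|\Pi^\perp T^jf\|^2\le C\|f\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be the real part of the vector field $X$, and let $\Phi(Q)=Q+2\eps v(Q)$. By (\ref{X}), $F_0\,\mathrm{Re}\,b_1=-v\cdot\nabla V+O(V)$. Hence, pointwise,
\[
1-|F|^2=2V-2\eps F_0\,\mathrm{Re}\,b_1+O(\eps^2)=V+V\circ\Phi+O(\eps V+\eps^2).
\]
The map $\Phi$ is a diffeomorphism with derivative $1+O(\eps)$. Changing variables in the quadratic form, we get $K+V\circ\Phi\ge(1-C\eps)\mu$. Since $\eps\mu=O(1/N)$, the gap (\ref{gap}) yields
\begin{equation}\label{form}
2K+1-|F|^2\ge(1-C\eps)\cH+(K+V\circ\Phi)-C\eps^2\ge2\mu-\frac CN+\frac cW\Pi^\perp .
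\end{equation}

Put $f_n=T^nf$ and $m_n=\|Ff_n\|^2\le\|f_n\|^2$. We have $Ff_{n-1}=e^Kf_n$ and $e^{2K}\ge1+2K$. Therefore
\[
m_{n-1}\ge m_n+\big(\bar f_n,(2K+1-|F|^2)f_n\big)\ge\theta\,m_n+\frac cW\|\Pi^\perp f_n\|^2,
\]
where $\theta=1+2\mu-C/N>1$. Multiply by $\theta^{n-1}$ and sum over $n$. This gives (\ref{energy}), because $\|f_n\|^2\le m_{n-1}$, and because $\mu^2=O(1/N)$ implies $\theta^n\asymp e^{2\mu n}$ for $n\le N$.
\end{proof}

Next we apply the transpose $FG$ of $T$ to a test function. Set
\[
\mathbb A=\frac1{2(\kappa_*u)^2}\cL+\nu .
\]
This is $\mathbb A_0$ when $(\zeta_1,\zeta_2)=(\zeta,-\zeta)$. For a smooth function $h=h(x)$, put
\[
\phi_h=h\,(\psi+\eps X\psi)=h\psi+\cO(W^{-1/2}).
\]

\begin{lemma}\label{l:test}
There are a real number $\lambda_0=1-\mu+O(1/N)$ and a real-linear map $\gamma:\mathbb C\to\mathbb C$ of norm $O(1/W)$, both independent of $\zeta_1,\zeta_2$, with the following property. If $\lambda=\lambda_0+\eps\gamma(\zeta_1+\zeta_2)$, then
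\begin{equation}\label{test}
FG\phi_h=\lambda\phi_h+N^{-1}(\mathbb Ah)\psi+r,\qquad \|r\|=O(1/N),\qquad\|\Pi r\|=o(1/N),
\end{equation}
uniformly for $h$ in bounded subsets of $C^\infty(S^2)$.
\end{lemma}

\begin{proof}
All errors in this proof are measured in $L_2$. The spectral theorem and rule (a) give $G\phi_h=(1-K+K^2/2)\phi_h+O(W^{-3})$. Put
\[
Z=F_0(1-K+K^2/2)-(1-\cH)=\tfrac12F_0K^2+(1-F_0)K-\tfrac12(1-F_0)^2 .
\]
Since $b_1$ vanishes on $M$, the rules (a), (b) give
\[
(FG-1+\mu)\phi_h=(\mu-\cH)\phi_h+Z\phi_h+\eps b_1\phi_h+\eps^2b_2\phi_h+O(W^{-5/2}).
\]
By the same rules $Z$ gains a factor $W^{-2}$. The commutator $[K,h]$ is $W^{-2}$ times a first order operator, so $[Z,h]$ gains $W^{-5/2}$. Hence $Z\phi_h=hZ\psi+O(W^{-5/2})$.

The function $h$ is constant on the fibres. Therefore, near $M$, we have $Xh=0$ and, by (\ref{geo}), $\nabla h\cdot\nabla\psi=0$. It follows that $\phi_h=(1+\eps X)(h\psi)$ and
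\begin{align*}
(\cH-\mu)(h\psi)&=(Kh)\psi,\\
(\cH-\mu)X(h\psi)&=X\big((Kh)\psi\big)+\big([K,X]-(XV)\big)(h\psi)\\
&=h\big([K,X]-(XV)\big)\psi+O(W^{-3/2}).
\end{align*}
In the last step we used that $[K,X]$ is $W^{-2}$ times a second order operator. Collecting terms, we obtain
\begin{equation}\label{expand}
(FG-1+\mu)\phi_h=-(Kh)\psi+\eps^2h\,(b_2\psi+b_1X\psi)+hZ\psi+\eps h\,\Xi+O(W^{-5/2}),
\end{equation}
where
\[
\Xi=\big(b_1+(XV)-[K,X]\big)\psi .
\]
By (\ref{X}), $\Xi=\cO(1/W)$. So each of the four terms on the right of (\ref{expand}) is $O(1/N)$. We compute their averages along the fibres.

\emph{First term.} Let $\sigma_0=1$, and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. At $Q=uU$ use the orthonormal basis $U\sigma_j/\sqrt2$, $iU\sigma_j/\sqrt2$, $0\le j\le3$. Along the first four directions $h$ is constant. The unitary part of $uU+itU\sigma_j/\sqrt2$ is $Ue^{i\vartheta\sigma_j}$, where $\tan\vartheta=t/(\sqrt2u)$. Write $U^*\sigma_3U=\sum_{j\ge1}n_j\sigma_j$, so that $n\in S^2$ and $n_3=x$. For $j\ge1$, the map $U\to Ue^{i\vartheta\sigma_j}$ rotates $n$ about the $j$th axis through the angle $2\vartheta$; for $j=0$ it fixes $n$. Hence, on $M$,
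\begin{equation}\label{lap}
\Delta_Qh=\frac1{2u^2}\cdot4\cL h,\qquad -Kh=\frac{1}{2u^2W^2}\,\cL h .
\end{equation}
By (\ref{av}), the first term has average $N^{-1}(\mathbb A-\nu)h+o(1/N)$.

\emph{Second term.} Integration by parts in $R$ gives $\langle b_1X\psi\rangle=-\frac12\langle p\psi\rangle$, where $p=(2u\rho)^{-1}\partial_S(\chi b_1\rho)$. On $M$ we have $b_1=0$, so $p=Xb_1=-\Tr S^2$ there. By (\ref{Vb}) and (\ref{av}),
\[
\langle b_2\psi+b_1X\psi\rangle=\nu-\tfrac12\Tr S^2+\tfrac12\Tr S^2+O(W^{-1/2})=\nu+O(W^{-1/2}).
\]

\emph{Third term.} The function $Z\psi$ is real and invariant. So $\langle Z\psi\rangle$ is a real constant of size $O(1/N)$, and we put $\lambda_0=1-\mu+\langle Z\psi\rangle$.

\emph{Fourth term.} In the definitions of $b_1$ and $X$, replace $\hat\zeta,\hat\zeta^*$ by arbitrary matrices $A,B$. The resulting function $\Xi_{A,B}$ is linear in $(A,B)$ and satisfies
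\[
\Xi_{U_1AU_1^*,\,U_2^*BU_2}(U_1QU_2)=\Xi_{A,B}(Q).
\]
Thus $\langle\Xi_{A,B}\rangle(U)=\langle\Xi_{U^*AU,B}\rangle(1)$, and the linear functional $\langle\Xi_{A,B}\rangle(1)$ is unchanged by simultaneous unitary conjugation of $A$ and $B$. Such a functional is a linear combination of $\Tr A$ and $\Tr B$. Hence $\langle\Xi\rangle=\gamma(\zeta_1+\zeta_2)$ does not depend on $U$. The bound on $\gamma$ follows from $\|\Xi\|=O(1/W)$.

The last two averages add up to $(\lambda-1+\mu)h$. Since $(\lambda-1+\mu)(\phi_h-h\psi)=O(W^{-5/2})$, we get (\ref{test}).
\end{proof}

Note that $|\lambda|^n\asymp e^{-\mu n}$ for $n\le N$. Let $h_t=e^{t\mathbb A}\one$. This function solves a heat equation on $S^2$ with a smooth potential and smooth initial data, so it is smooth on $[0,1]\times S^2$.

\begin{proposition}\label{p:bulk}
Uniformly in $f\in L_2$ and $0\le n\le N$,
\begin{equation}\label{bulk}
\lambda^{-n}(T^nf,\psi)=(f,h_{n/N}\psi)+o(1)\|f\| .
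\end{equation}
\end{proposition}

\begin{proof}
Let $\phi_j$ be the test function $\phi_h$ with $h=h_{j/N}$. Since $h_{(j+1)/N}=h_{j/N}+N^{-1}\mathbb Ah_{j/N}+O(N^{-2})$, Lemma \ref{l:test} gives
\[
FG\phi_j=\lambda\phi_{j+1}+r_j,\qquad\|r_j\|=O(1/N),\qquad\|\Pi r_j\|=o(1/N).
\]
Iterating and pairing with $f$, we obtain
\[
\lambda^{-n}(T^nf,\phi_0)-(f,\phi_n)=\sum_{j=0}^{n-1}\lambda^{-j-1}(T^jf,r_{n-1-j}).
\]
Split each remainder by $\Pi$ and $\Pi^\perp$. By (\ref{energy}) and the Cauchy--Schwarz inequality, the sum is bounded by
\[
o(1)\|f\|+\frac CN\sum_{j<N}e^{\mu j}\|\Pi^\perp T^jf\|\le\big(o(1)+C\sqrt{W/N}\,\big)\|f\| .
\]
Finally, (\ref{energy}) allows us to replace $\phi_0$ by $\psi$ and $\phi_n$ by $h_{n/N}\psi$.
\end{proof}

The function $\one$ in Proposition \ref{p:repr} is not in $L_2$. The last lemma shows that $o(N)$ steps bring it close to a multiple of $\psi$.

\begin{lemma}\label{l:bdry}
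There are an integer $k=o(N)$ and a number $a>0$, depending on $N$ but not on $\zeta_1,\zeta_2$, such that $\|T^k\one-a\psi\|=o(a)$.
\end{lemma}

\begin{proof}
Let $W\le k\le W\sqrt{\log W}$. Since $G$ is a contraction in every $L_p$, H\"older's inequality gives by induction $\|(GF_s)^j\one\|_{L_{2k/j}}\le\|F_s\|_{L_{2k}}^j$ for $j\le k$. By (\ref{bF}), and because $M$ has codimension $4$,
\begin{equation}\label{hold}
\|(GF_s)^k\one\|\le\|F_s^k\|\le C/k\qquad\text{for complex }|s|\le k^{-1/2}.
\end{equation}
Put $T_0=GF_0$ and $g_k=T_0^k\one$. The function $s\mapsto(GF_s)^k\one\in L_2$ is analytic, so the Schwarz lemma yields
\begin{equation}\label{schw}
\|T^k\one-g_k\|\le C\eps k^{-1/2}\le CW^{-3/2}.
\end{equation}

The operator $T_0$ is the case $\hat\zeta=0$ of $T$, in which $\lambda=\lambda_0$ and $h_t=\one$. Apply (\ref{energy}) to $T_0$ and $f=g_{\lceil W\rceil}$, whose norm is $O(1/W)$ by (\ref{hold}). We get
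\[
\sum_{W\le k\le W\sqrt{\log W}}e^{2\mu k}\|\Pi^\perp g_k\|^2\le C/W .
\]
Hence we can choose $k$ in this range with $\|\Pi^\perp g_k\|=o(e^{-\mu k}/W)$. Since $g_k$ is invariant, $\Pi g_k=a\psi$ with $a=(g_k,\psi)$. The operator $T_0$ preserves positivity, so (\ref{bulk}) and (\ref{Omega}) give
\[
a\ge(T_0^k\one_\Omega,\psi)=\lambda_0^k\big((\one_\Omega,\psi)+o(1/W)\big)\ge c\,e^{-\mu k}/W=W^{-1-o(1)}.
\]
Thus both $\|\Pi^\perp g_k\|$ and the bound in (\ref{schw}) are $o(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $k$ and $a$ from Lemma \ref{l:bdry}, and put $n=N-2k-1$. Since $G$ is symmetric and $G\one=\one$,
\[
\tilde\Theta(\zeta_1,\zeta_2)=(FT^k\one,\;T^n\,T^k\one).
\]
We have $|F|\le1$, and $\|F\psi-\psi\|\to0$ by rule (b). So both $T^k\one$ and $FT^k\one$ equal $a\psi+o(a)$ in $L_2$. Now use the bound $\|T^n\|\le C|\lambda|^n$ from (\ref{energy}), and then (\ref{bulk}) with $f=\psi$. Since $n/N\to1$, and $x$ is uniformly distributed on $[-1,1]$ under $dU$, we obtain
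\begin{equation}\label{final}
\tilde\Theta(\zeta_1,\zeta_2)=a^2\big(\lambda_0+\eps\gamma(\zeta_1+\zeta_2)\big)^n
\Big(\frac12\int_{-1}^1(e^{\mathbb A}\one)(x)\,dx+o(1)\Big).
\end{equation}
For $(\zeta_1,\zeta_2)=(\zeta,-\zeta)$ the prefactor is $a^2\lambda_0^n$, and $\mathbb A=\mathbb A_0$. For $\zeta_1=\zeta_2=\pm\zeta$ we have $\nu=0$, so $e^{\mathbb A}\one=\one$. Since $\eps\gamma(2\zeta)=O(1/N)$,
\[
\tilde\Theta(\zeta,\zeta)\,\tilde\Theta(-\zeta,-\zeta)
=a^4\big(\lambda_0^2-\eps^2\gamma(2\zeta)^2\big)^n(1+o(1))=a^4\lambda_0^{2n}(1+o(1)).
\]
Together with Proposition \ref{p:repr}, this proves (\ref{main}). All estimates are uniform for bounded $\zeta$.
\end{proof}

\end{document}
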